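\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Standing Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A Short Proof that the Riemann--Stein Kernel\\ Reproduces a Sobolev Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barp, Oates, Porcu and Girolami showed that the Stein kernel of a weighted Laplacian on a compact Riemannian manifold reproduces a Sobolev space.
Their argument rests on the Fredholm theory and a priori estimates of elliptic operators.
This paper gives a short, self-contained proof that uses neither.
The Stein equation is solved weakly by the Riesz representation theorem, and the solution is then moved along the flow of a vector field.
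Since inversion of bounded operators is smooth, the moved solution depends smoothly on time, and its time derivatives are the required Sobolev derivatives.
Manifolds with boundary and fractional orders of smoothness are included.
\end{abstract}

\section{Introduction} \label{sec: intro}

This paper is about the theorem that underlies a kernel method for computing an expectation
\begin{equation}
P(f) \; := \; \int_M f \dd P . \label{eq: integral}
\end{equation}
Here $M$ is a compact Riemannian manifold of dimension $d$, and the distribution $P$ has a density $p$ that is known only up to a constant factor, as is typical of a Bayesian posterior.
The method fits a function of the form $\xi + \tau h$ to finitely many values of $f$, where $\xi \in \R$ and
\begin{equation}
\tau h \; := \; \frac{\nabla \cdot (p \nabla h)}{p} \; = \; \Delta h + g(\nabla \log p, \nabla h) . \label{eq: tau}
\end{equation}
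The unknown factor cancels in \eqref{eq: tau}, and $P(\tau h) = 0$ in the absence of boundary flux, so $\xi$ serves as an estimate of \eqref{eq: integral}.
The accuracy of this estimate depends on which functions can be written as $\xi + \tau h$.

\subsection{Context}

Let $h$ range over a reproducing kernel Hilbert space (RKHS) that is equivalent to the Sobolev space $W_2^{s+2}(M)$.
The main theorem of \citet{Barp2018} says that the functions $\xi + \tau h$ then form an RKHS equivalent to $W_2^s(M)$.
Those authors deduce from it that kernel Stein discrepancy controls weak convergence, and that the method converges at the optimal rate.
All of the difficulty lies in showing that the \emph{Stein equation}
\begin{equation}
\tau h \; = \; f - P(f) \label{eq: Stein}
\end{equation}
has a solution with two more derivatives than $f$.

\paragraph*{Previous Work on the Stein Equation:}
The method originates, in Euclidean space, with \citet{Oates2017}, and its convergence rate there was studied by \citet{Oates2019}.
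On a manifold, \citet{Barp2018} solve \eqref{eq: Stein} by quoting the Fredholm alternative and an a priori estimate for elliptic operators from \citet[Sec.~10.4]{Nicolaescu2007}, so that the gain of derivatives is imported.
The usual way to prove that gain is the difference quotient method of \citet{Nirenberg1955}; see \citet[Sec.~6.3]{Evans2010}.
It derives a localised energy estimate for second derivatives, then differentiates the equation and repeats the step on shrinking domains, first in the interior and then at the boundary.
The recent treatment of closed hypersurfaces by \citet{Benavides2026}, which covers rough surfaces and $L^p$ norms, localises and appeals to Calder\'{o}n--Zygmund theory.
For other approaches to Stein's method on a manifold, see \citet{Le2020} and \citet{Qu2025}.

\paragraph*{Related Work on Regularity via Parameters:}
Our argument combines two known ideas.
The first is the \emph{parameter trick} of \citet{Angenent1990}, in which one translates a solution and reads off its regularity from smooth dependence on the translation.
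It was localised by \citet{Escher2003} and carried to manifolds by \citet{Escher2006}, who use flows of vector fields, and by \citet{Shao2013}.
In those works the trick is applied on top of an existing maximal regularity theory.
The second idea, standard in shape calculus \citep[Ch.~5]{Henrot2018}, is that a variational solution pulled back by a diffeomorphism depends smoothly on that diffeomorphism.
A similar use of operator inversion appears in the commutator theory of \citet{Amrein1996}.
Here the trick is applied directly to the weak solution in $W_2^1(M)$, where it replaces the regularity theory.
The solvability of \eqref{eq: Stein} is classical, and only the route to the theorem is offered as a contribution.

\subsection{Our Contributions}

The proof given here has three features:
\begin{itemize}
\item {\it No Elliptic Theory:}
No regularity result is assumed, even for the Laplacian.
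There is no Fredholm theory, compact embedding, difference quotient estimate or bootstrap.
On a closed manifold, all $s+2$ derivatives of the solution come at once from the formula \eqref{eq: key}.
\item {\it No Norm Estimates:}
Two RKHSs with the same elements have equivalent norms, so it is enough to prove an equality of sets.
\item {\it Full Generality:}
Theorem~\ref{thm: main} holds for the same densities as the original, with or without boundary.
One further paragraph, which uses interpolation, extends it to real $s$ and to $\log p \in W_2^{s+1}(M)$ (Corollary~\ref{cor: real}).
\end{itemize}
Section~\ref{sec: background} collects the tools, Section~\ref{sec: results} states the results and Section~\ref{sec: discussion} comments on them.
The proofs are in Appendix~\ref{sec: proofs}.

\section{Background} \label{sec: background}

This section fixes notation and records the textbook facts on which the proof relies.
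None of them concerns an elliptic equation.

\subsection{Sobolev Spaces on a Riemannian Manifold}

\begin{assumption} \label{asm: M}
$(M,g)$ is a smooth, compact and connected Riemannian manifold of dimension $d$, whose boundary $\partial M$ may be empty.
\end{assumption}

Write $V$ for the volume measure, $L^2(M)$ for $L^2(M,V)$ and $\bm{n}$ for the outward unit normal.
A \emph{cube} is a set $U \subset M$ whose closure lies in a coordinate patch, and whose coordinates $\bm{q}$ range over either $(-1,1)^d$ (an \emph{interior} cube) or $(-1,1)^{d-1} \times [0,1)$ (a \emph{boundary} cube).
In the first case the patch does not meet $\partial M$, and in the second it meets $\partial M$ in $\{q_d = 0\}$.
For an integer $m \geq 0$, the space $W_2^m(M)$ consists of the functions whose weak derivatives $\partial^\alpha u$, $|\alpha| \leq m$, are square-integrable on every cube.
It is normed using any finite cover by cubes.

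Smooth functions are dense in $W_2^m(M)$, and $W_2^m(M)$ embeds continuously in $C^j(M)$ when $m > j + d/2$ \citep[Ch.~4]{Taylor2011}.
We also need the Poincar\'{e} inequality
\begin{equation}
\inf_{c \in \R} \|u - c\|_{L^2(M)} \; \leq \; C \|\nabla u\|_{L^2(M)} , \qquad u \in W_2^1(M) . \label{eq: Poincare}
\end{equation}
It follows from the same inequality on a cube: the means of $u$ over two overlapping cubes differ by at most a constant times $\|\nabla u\|_{L^2(M)}$, and $M$ is compact and connected.

\subsection{Flows of Vector Fields} \label{subsec: flows}

A smooth vector field $Y$ that is tangent to $\partial M$ generates a smooth one-parameter group $(\varphi_t)_{t \in \R}$ of diffeomorphisms of $M$ \citep[Ch.~9]{Lee2013}.
The curve $t \mapsto u \circ \varphi_t$ is continuous in $L^2(M)$ for each $u \in L^2(M)$, and
\begin{equation}
u \circ \varphi_t \; = \; u + \int_0^t (Yu) \circ \varphi_\theta \dd \theta \qquad \text{in } L^2(M), \text{ for } u \in W_2^1(M) . \label{eq: FTC}
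\end{equation}
Both statements are clear for smooth $u$.
They extend by density, because composition with $\varphi_t$ is bounded on $L^2(M)$, locally uniformly in $t$.
Applying \eqref{eq: FTC} to $u, Yu, \dots, Y^{m-1}u$ shows that the curve is $C^m$ in $L^2(M)$ when $u \in W_2^m(M)$.

\subsection{Reproducing Kernel Hilbert Spaces}

The RKHS with kernel $k$ is denoted $\cH(k)$.
Two facts are used.
\begin{enumerate}
\item[(R1)] If $k(\bm{x},\bm{y}) = \langle \Phi(\bm{x}), \Phi(\bm{y}) \rangle$ for a map $\Phi$ into a Hilbert space, then $\cH(k)$ is the set of functions $\bm{x} \mapsto \langle w, \Phi(\bm{x}) \rangle$, with $w$ in that Hilbert space \citep[Thm.~4.21]{Steinwart2008}.
\item[(R2)] If one RKHS on $M$ is a subset of another, then the inclusion is continuous \citep{Aronszajn1950}. This is the closed graph theorem, since convergence in either norm implies pointwise convergence.
\end{enumerate}
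By the Sobolev embedding, $W_2^s(M)$ is an RKHS when $s > d/2$.

\section{Results} \label{sec: results}

The hypotheses are set out in Section~\ref{subsec: hyp}, the theorem in Section~\ref{subsec: main} and its extension in Section~\ref{subsec: real}.

\subsection{Stein Class and Stein Kernel} \label{subsec: hyp}

Fix $s > d/2$.
Until Section~\ref{subsec: real} it is an integer, in keeping with the definition of Sobolev spaces in \citet{Barp2018}.
Let
$$
\mathcal{N} \; := \; \{ h \in W_2^{s+2}(M) \; : \; g(\nabla h, \bm{n}) = 0 \text{ on } \partial M \} .
$$

\begin{assumption} \label{asm: k}
The kernel $k$ satisfies $\mathcal{N} \subseteq \cH(k) \subseteq W_2^{s+2}(M)$, as sets.
\end{assumption}

\begin{assumption} \label{asm: p}
$P$ has a positive density $p$ with respect to $V$, and $\log p \in C^{s+1}(M)$.
\end{assumption}

On a closed manifold these are exactly the original hypotheses, by (R2).
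When there is a boundary, \citet{Barp2018} also ask that $p \nabla h$ has zero total flux through $\partial M$ for each $h$ in the Stein class.
Since $p > 0$, this forces the class to be a proper subspace of $W_2^{s+2}(M)$.
Standing Assumption~\ref{asm: k} covers each natural choice: the subspace with zero total flux, the Neumann subspace $\mathcal{N}$ used in their proof, and also the unrestricted space.

For $\sigma > 0$ the \emph{Stein kernel} is
$$
k_{P,\sigma}(\bm{x},\bm{y}) \; := \; \sigma^2 + \tau_{\bm{y}} \tau_{\bm{x}} k(\bm{x},\bm{y}) ,
$$
where a subscript names the variable on which the operator \eqref{eq: tau} acts.

\subsection{Main Result: The Stein RKHS is a Sobolev Space} \label{subsec: main}

\begin{theorem}[\citealp{Barp2018}, Thm.~1] \label{thm: main}
The spaces $\cH(k_{P,\sigma})$ and $W_2^s(M)$ have the same elements, and for some $0 < C < \infty$,
$$
C^{-1} \|f\|_{W_2^s(M)} \; \leq \; \|f\|_{\cH(k_{P,\sigma})} \; \leq \; C \|f\|_{W_2^s(M)} \qquad \text{for all } f \in W_2^s(M) .
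$$
\end{theorem}

\noindent
The arXiv statement of this theorem has $\cH(k)$ in place of $W_2^s(M)$.
That is a misprint, since $\tau$ costs two derivatives; the version above is the one that is proved and applied there.

\subsection{Extension: Real Orders of Smoothness} \label{subsec: real}

Kernels used in practice often reproduce a Sobolev space of half-integer order, and these are covered too.

\begin{corollary} \label{cor: real}
Theorem~\ref{thm: main} holds for every real $s > d/2$, with the condition $\log p \in C^{s+1}(M)$ replaced by $\log p \in W_2^{s+1}(M)$.
\end{corollary}

\noindent
On a closed manifold, and for $\log p \in C^1(M)$, this condition is also necessary.
Indeed, if $\tau h \in W_2^s(M)$ for all smooth $h$, then taking $h$ to agree locally with each coordinate in \eqref{eq: tau} shows that $\nabla \log p$ has components in $W_2^s$.

\section{Discussion} \label{sec: discussion}

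The proof shows where the two extra derivatives come from.
Moving $f \in W_2^s(M)$ along a flow gives a $C^s$ curve in $L^2(M)$.
One derivative is gained because the weak equation pairs this curve with a test function, which can absorb one more differentiation.
The other is gained because the solution curve takes its values in $W_2^1(M)$.
Meanwhile the coefficients move along a $C^{s+1}$ curve, which is exactly what Standing Assumption~\ref{asm: p} provides.

As in the original, the constant $C$ is not explicit.
The results of \citet{Barp2018} on kernel Stein discrepancy and on integration error are deduced from the norm equivalence, and those deductions are not revisited here.

\appendix

\section{Proofs of Theoretical Results} \label{sec: proofs}

Section~\ref{subsec: proof main} proves Theorem~\ref{thm: main}, with Lemma~\ref{lem: flow} as the key step.
Section~\ref{subsec: proof real} proves Corollary~\ref{cor: real}.

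\subsection{Proof of Theorem~\ref{thm: main}} \label{subsec: proof main}

We begin by identifying the elements of the Stein RKHS.

\begin{lemma}[Elements of the Stein RKHS] \label{lem: range}
The function $k_{P,\sigma}$ is a kernel, and $\cH(k_{P,\sigma}) = \{ \xi + \tau h : \xi \in \R, \; h \in \cH(k) \}$.
\end{lemma}
\begin{proof}
By (R2) and the Sobolev embedding, $\cH(k)$ embeds continuously in $C^2(M)$.
So for each $\bm{x}$ there is $\psi_{\bm{x}} \in \cH(k)$ with $\tau h(\bm{x}) = \langle h, \psi_{\bm{x}} \rangle_{\cH(k)}$ for all $h \in \cH(k)$.
Taking $h = k(\cdot,\bm{y})$ gives $\tau_{\bm{x}} k(\bm{x},\bm{y}) = \psi_{\bm{x}}(\bm{y})$, whence $\tau_{\bm{y}} \tau_{\bm{x}} k(\bm{x},\bm{y}) = \langle \psi_{\bm{x}}, \psi_{\bm{y}} \rangle_{\cH(k)}$.
Now apply (R1) with $\Phi(\bm{x}) = (\sigma, \psi_{\bm{x}}) \in \R \oplus \cH(k)$.
\end{proof}

Next we solve the Stein equation weakly.
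Here and in Lemmas~\ref{lem: flow} and~\ref{lem: reg}, $m \geq 0$ is any integer, $p \in C^{m+1}(M)$ is a positive probability density and $f \in W_2^m(M)$.
Let $E := W_2^1(M)/\R$ be the space of $W_2^1$ functions modulo constants, and put
$$
B(u,v) := \int_M g(\nabla u, \nabla v) \dd P , \qquad \ell(v) := \int_M F v \dd V , \qquad F := (P(f) - f)\, p \in W_2^m(M) .
$$
By \eqref{eq: Poincare}, $B$ is an inner product that makes $E$ a Hilbert space.
Since $\int_M F \dd V = 0$, the same inequality shows that $\ell \in E^*$.
The Riesz representation theorem gives $h \in W_2^1(M)$, unique up to a constant, with
\begin{equation}
B(h,v) \; = \; \ell(v) \qquad \text{for all } v \in W_2^1(M) . \label{eq: weak}
\end{equation}
We call $h$ the \emph{weak solution}.

\begin{lemma}[Smoothness Along a Flow] \label{lem: flow}
Let $\varphi_t$ be the flow of a smooth vector field $Y$ tangent to $\partial M$.
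Then $t \mapsto h \circ \varphi_t$ is a $C^{m+1}$ curve in $E$ near $t = 0$.
\end{lemma}
\begin{proof}
Define $B_t(u,v) := B(u \circ \varphi_{-t}, v \circ \varphi_{-t})$ and $\ell_t(v) := \ell(v \circ \varphi_{-t})$, and regard $B_t$ as an operator $E \to E^*$.
Then \eqref{eq: weak} says that $B_t (h \circ \varphi_t) = \ell_t$.
We check that $B_t$ and $\ell_t$ are $C^{m+1}$ in $t$.

Let $J_t$ be the Jacobian of $\varphi_t$ with respect to $V$.
A change of variables gives
$$
B_t(u,v) \; = \; \int_M g(A_t \nabla u, \nabla v) \dd V , \qquad A_t \; := \; J_t \, (p \circ \varphi_t) \, \big( (D\varphi_t)^* D\varphi_t \big)^{-1} .
$$
The field $A_t(\bm{x})$ is $C^{m+1}$ jointly in $(t,\bm{x})$ and $M$ is compact, so $t \mapsto A_t$ is $C^{m+1}$ in the uniform norm.
Hence $t \mapsto B_t$ is $C^{m+1}$ in the operator norm.

Applying \eqref{eq: FTC} to $v$, and making the same change of variables, gives
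$$
\ell_t(v) \; = \; \ell(v) - \int_0^t \left( \int_M J_\theta \, (F \circ \varphi_\theta) \, Yv \dd V \right) \mathrm{d}\theta .
$$
By Section~\ref{subsec: flows}, $\theta \mapsto J_\theta \, (F \circ \varphi_\theta)$ is a $C^m$ curve in $L^2(M)$.
Since $Y : E \to L^2(M)$ is bounded, the inner integral defines a $C^m$ curve in $E^*$.
Its primitive is $C^{m+1}$, and therefore so is $t \mapsto \ell_t$.

Finally, $B_0$ is the Riesz isomorphism of $E$.
By the Neumann series, the invertible operators form an open set on which inversion is smooth.
Thus, near $t = 0$,
\begin{equation}
h \circ \varphi_t \; = \; B_t^{-1} \ell_t \label{eq: key}
\end{equation}
is a $C^{m+1}$ curve in $E$.
\end{proof}

It remains to read off the derivatives of $h$.

\begin{lemma}[Regularity of the Weak Solution] \label{lem: reg}
The weak solution belongs to $W_2^{m+2}(M)$ and satisfies \eqref{eq: Stein} almost everywhere.
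\end{lemma}
\begin{proof}
Fix a cube $U$ and a vector $\bm{a} \in \R^d$, with $a_d = 0$ if $U$ is a boundary cube.
Let $Y = \chi \, \bm{a} \cdot \partial$, where $\chi$ is smooth, compactly supported in the coordinate patch and equal to $1$ near $\overline{U}$.
Then $Y$ is tangent to $\partial M$, and $\varphi_t(\bm{q}) = \bm{q} + t\bm{a}$ near $\overline{U}$ for small $|t|$.
Each $\partial_i : E \to L^2(U)$ is bounded, so by Lemma~\ref{lem: flow} the curve $t \mapsto (\partial_i h)(\cdot + t\bm{a})$ is $C^{m+1}$ in $L^2(U)$ near $t = 0$.
Pairing with a test function shows that its $j$th derivative at $t = 0$ is the distribution $(\bm{a} \cdot \partial)^j \partial_i h$, which therefore lies in $L^2(U)$ for $j \leq m+1$.
By polarisation, every monomial of degree $j$ is a linear combination of $j$th powers of linear forms in the same variables.
Hence
\begin{equation}
\partial^\alpha h \in L^2(U) \quad \text{for all } |\alpha| \leq m+2, \text{ provided that } \alpha_d \leq 1 \text{ if } U \text{ is a boundary cube.} \label{eq: tangential}
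\end{equation}
In particular $h$ is locally $W_2^{m+2}$ away from $\partial M$, and integrating by parts in \eqref{eq: weak} against test functions supported there gives \eqref{eq: Stein} almost everywhere.
If $M$ is closed, the proof is complete.

In a boundary cube, the other derivatives are recovered from the equation in the classical way \citep{Nirenberg1955}.
The coefficient of $\partial_d^2$ in $\tau$ is positive, so \eqref{eq: Stein} can be written as
$$
\partial_d^2 h \; = \; c \, (f - P(f)) + \sum_{|\beta| \leq 2, \; \beta_d \leq 1} c_\beta \, \partial^\beta h , \qquad c, c_\beta \in C^m(\overline{U}) .
$$
Let $|\alpha| \leq m+2$ and $\alpha_d \geq 2$.
Applying $\partial^{\alpha - 2\bm{e}_d}$ expresses $\partial^\alpha h$ as a combination, with bounded coefficients, of derivatives of $f - P(f)$ of order at most $m$ and of derivatives $\partial^\gamma h$ with $|\gamma| \leq m+2$ and $\gamma_d < \alpha_d$.
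Induction on $\alpha_d$, starting from \eqref{eq: tangential}, gives $\partial^\alpha h \in L^2(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
The operator $\tau$ has order two and $C^s$ coefficients, so it maps $W_2^{s+2}(M)$ into $W_2^s(M)$.
By Lemma~\ref{lem: range}, $\cH(k_{P,\sigma}) \subseteq W_2^s(M)$.

Conversely, let $f \in W_2^s(M)$.
By Lemma~\ref{lem: reg} with $m = s$, the weak solution $h$ lies in $W_2^{s+2}(M) \subset C^2(M)$, and $f = P(f) + \tau h$ everywhere because both sides are continuous.
For every smooth $v$, the divergence theorem and \eqref{eq: weak} give
$$
\int_{\partial M} v \, p \, g(\nabla h, \bm{n}) \; = \; B(h,v) + \int_M v \, \tau h \dd P \; = \; B(h,v) - \ell(v) \; = \; 0 .
$$
Thus $h \in \mathcal{N} \subseteq \cH(k)$, and $f \in \cH(k_{P,\sigma})$ by Lemma~\ref{lem: range}.
The two RKHSs are equal as sets, so their norms are equivalent by (R2).
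\end{proof}

\subsection{Proof of Corollary~\ref{cor: real}} \label{subsec: proof real}

We use the standard spaces $W_2^r(M)$ of real order $r \geq 0$.
They form a complex interpolation scale, and the Sobolev embedding holds as before \citep[Ch.~4]{Taylor2011}.
For $s > d/2$, the space $W_2^s(M)$ is a Banach algebra \citep[see e.g.][]{Behzadan2021}.
Multiplication by one of its elements is thus bounded on $L^2(M)$ and on $W_2^s(M)$, and hence on $W_2^r(M)$ for $0 \leq r \leq s$.
Consequently
\begin{equation}
u \in W_2^{r+1}(M) \quad \Longrightarrow \quad g(\nabla \log p, \nabla u) \in W_2^r(M) , \qquad 0 \leq r \leq s . \label{eq: product}
\end{equation}
In particular $\tau$ maps $W_2^{s+2}(M)$ into $W_2^s(M)$.
Also $p \in C^1(M)$, so Lemma~\ref{lem: range} holds, as does Lemma~\ref{lem: reg} with $m = 0$.
The proof of Theorem~\ref{thm: main} therefore applies once we know that the weak solution $h$ lies in $W_2^{s+2}(M)$ whenever $f \in W_2^s(M)$.

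Let $S : L^2(M) \to W_2^1(M)$ be the bounded operator that sends an integrand to its mean-zero weak solution for the \emph{uniform} density.
By Lemma~\ref{lem: reg} and the closed graph theorem, $S$ is bounded from $W_2^r(M)$ to $W_2^{r+2}(M)$ for every integer $r \geq 0$, and so for every real $r \geq 0$ by interpolation.
Replacing $v$ by $v/p$ in \eqref{eq: weak} gives
$$
\int_M g(\nabla h, \nabla v) \dd V \; = \; - \int_M \tilde{f} v \dd V , \qquad \tilde{f} \; := \; f - P(f) - g(\nabla \log p, \nabla h) .
$$
The choice $v = 1$ shows that $\int_M \tilde{f} \dd V = 0$, so $h = S \tilde{f}$ up to a constant.
By \eqref{eq: product}, for $0 \leq r \leq s$, if $h \in W_2^{r+1}(M)$ then $\tilde{f} \in W_2^r(M)$ and hence $h \in W_2^{r+2}(M)$.
Taking $r = 0, 1, \dots, \lfloor s \rfloor$ and then $r = s$ gives $h \in W_2^{s+2}(M)$. \qed

\end{document}
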